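# Random dynamical systems for McKean–Vlasov SDEs via pathwise uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A McKean–Vlasov SDE with continuous coefficients is shown to generate a random dynamical system (RDS) whenever its nonlinear Fokker–Planck equation is well posed and the SDE has pathwise unique global solutions. No differentiability or growth condition is imposed, and the solutions need not form a continuous flow.

The proof rests on a perfection theorem obtained by Bayesian filtering and Doob's inequality. For coefficients that are Lipschitz in the state and only Borel in the measure, an RDS of homeomorphisms is constructed. Two counterexamples show that neither continuity in time for all noise paths nor continuity in the measure can be added.

The results apply to the Landau equation for every $\gamma\in[-3,1]$, including Coulomb interactions.

## 1 Introduction

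This paper concerns the generation of an RDS by a distribution dependent SDE coupled to its nonlinear Fokker–Planck equation,

$$dY_t=b(Y_t,\mu_t)\,dt+\sigma(Y_t,\mu_t)\,dW_t,\qquad Y_0=y,\tag{1.1a}$$

$$\partial_t\mu_t=\tfrac12D^2:\big((\sigma\sigma^*)(\cdot,\mu_t)\mu_t\big)-\nabla\cdot\big(b(\cdot,\mu_t)\mu_t\big),\qquad\mu_0=\mu.\tag{1.1b}$$

Here $b$ takes values in $\mathbb R^d$, $\sigma$ takes values in $\mathbb R^{d\times m}$, and $W$ is an $m$-dimensional Brownian motion. We write $\mathcal P_p$ for the probability measures on $\mathbb R^d$ with finite $p$-th moment $M_p$.

An RDS is a version of the solution map that can be restarted at every time, for all initial data and all noise paths at once. Gess, Gvalani and Hu [GGH25] constructed one on $\mathbb R^d\times\mathcal P_p$ by treating (1.1a) as a rough differential equation. Their conditions for (1.1b) include two bounded derivatives in $y$. In addition, $\sigma(y,\mu_t)$ must be differentiable in $t$, and either affine in $y$ or bounded with four bounded derivatives. It is natural to ask whether any regularity is needed beyond that which makes the system well posed.

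The first obstacle is that a trajectory passes through uncountably many times. At some of them the future noise is atypical, for example because it starts at a local minimum. The Itô solution map is defined only almost surely and says nothing about restarting there. Classical perfection theorems reach such times through continuity in the initial point, which pathwise uniqueness does not provide.

The second obstacle is the measure variable. Even for globally Lipschitz coefficients, the solution may have no version that is continuous in $\mu$, as we show below.

The following is an informal version of the main result. The precise statements are Theorems 3.5 and 3.6.

**Theorem 1.1.** *Let $b,\sigma$ be continuous on $\mathbb R^d\times\{M_p\le R\}$ for every $R$, with the weak topology on measures. Suppose that (1.1b) is well posed in $\mathcal P_p$ and that (1.1a) has pathwise unique global solutions. Then there is a measurable map $\varphi$ such that $\varphi(\cdot,\cdot,e)$ is a version of the solution from $e$ for every $e\in\mathbb R^d\times\mathcal P_p$, and*

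$$\varphi(t+s,\omega,e)=\varphi(t,\theta_s\omega,\varphi(s,\omega,e))\qquad\text{for all }s,t\ge0,\ \omega,\ e.\tag{1.2}$$

*If $b,\sigma$ are Lipschitz in $y$, no continuity in $\mu$ is needed, and $\varphi$ acts on $\mathbb R^d$ by homeomorphisms.*

To prove this, we observe the noise on a fine grid, with small independent errors. From these observations and the state at time $r$ we form the Bayesian estimate of $Y_T$. It is given by a formula that makes sense for every noise path. As a function of $r$, it is a martingale once the observations are added to the filtration. Doob's inequality therefore makes it converge to $Y_T$ uniformly in $r$, exceptional times included. The limit defines the cocycle.

**Remark 1.2.** In [GGH25], every trajectory is continuous and solves a rough equation. Here trajectories agree with the Itô solution almost surely for each initial datum. This loss cannot be avoided: Theorem 3.8 gives a well-posed system with no RDS whose trajectories are all continuous. For Lipschitz coefficients, continuity of all trajectories is recovered when (1.1b) has backward uniqueness.

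### 1.1 Applications

#### 1.1.1 The Landau equation

For $z\in\mathbb R^3$ and $\gamma\in[-3,1]$, set

$$a(z)=|z|^{\gamma}(|z|^2I-z\otimes z),\qquad b_0(z)=-2|z|^\gamma z,$$

$$b(\cdot,\mu)=b_0*\mu,\qquad\sigma(\cdot,\mu)=(a*\mu)^{1/2}.\tag{1.3}$$

Then (1.1b) is the spatially homogeneous Landau equation. The rough path method of [GGH25] is limited to $\gamma=0$.

**Corollary 1.3** (Proposition 5.1). *The system with coefficients (1.3) generates an RDS for every $\gamma\in[-3,1]$. The measure component ranges over $\mathcal P_p$, $p>2+\gamma$, if $\gamma\ge0$, and over the densities bounded by a Maxwellian if $\gamma<0$.*

#### 1.1.2 Lipschitz and Hölder coefficients

Every system with globally Lipschitz coefficients generates an RDS of homeomorphisms. So does every system with Borel coefficients that satisfies only the Fokker–Planck assumption of [GGH25] (Corollary 3.7). Square-root diffusions, whose trajectories may coalesce, are covered as well (Proposition 5.2).

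### 1.2 Overview of the existing literature

Perfection theorems for continuous flows are due to Arnold and Scheutzow [AS95] and to Kager and Scheutzow [KS97]. Ling, Scheutzow and Vorkastner [LSV22] treat local flows using a cemetery state. Rough path constructions go back to [BRS17]. For (1.1), the closest result is [GGH25], on which the study of synchronisation in [GGH26] relies.

Without continuity in the initial point, Riabov [Ria18] constructed RDS for coalescing flows on the line, and Raimond and Riabov [RR23] constructed strong flows on metric graphs. We know of no earlier general result under pathwise uniqueness, even without measure dependence.

Several ingredients are borrowed. Recovering a cocycle from its values at almost every time goes back to Walsh [Wal72] and is used in [KS97]. The measurable solution map is Kallenberg's [Kal02]. The stability argument in Section 4.2 follows [KN88, GK96]. Our second counterexample is related to Mohammed's delay equation without a continuous flow [Moh86], and to Davie's vector fields chosen as a function of the Brownian path [Dav07].

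### 1.3 Organisation of the paper

Section 2 fixes notation and quotes the tools we use. Section 3 states the results, Section 4 proves them, and Section 5 treats the applications.

## 2 Set up and preliminaries

Let $\Omega=C_0(\mathbb R;\mathbb R^m)$ carry its Borel $\sigma$-algebra, the Wiener measure $\mathbb P$, and the shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Put $W_t(\omega)=\omega(t)$, and let $(\mathcal F_t)_{t\ge0}$ be the completed filtration of $(W_t)_{t\ge0}$.

The space $\mathcal P(\mathbb R^d)$ carries the weak topology, and $d_p$ denotes the Wasserstein distance. A solution of (1.1b) is a weakly continuous curve that satisfies the equation when tested against $C_c^\infty(\mathbb R^d)$.

**Definition 2.1** ([Arn98, Definition 1.1.1]). An RDS on a measurable space $E$ is a jointly measurable map $\varphi:[0,\infty)\times\Omega\times E\to E$ satisfying $\varphi(0,\omega,\cdot)=\mathrm{Id}$ and (1.2).

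**Lemma 2.2** ([Kal02, Theorem 21.14]). *Suppose an SDE with Borel coefficients has weak existence and pathwise uniqueness from every fixed initial point. Then it has a strong solution for every initial distribution. Moreover, there is a Borel map $\Phi$ such that every solution $X$ driven by a Brownian motion $B$ satisfies $X=\Phi(X_0,B)$ almost surely.*

**Lemma 2.3** ([Kec95]). *Let $X,X'$ be standard Borel spaces.*

1. *An injective Borel map $X\to X'$ has Borel image and Borel inverse. In particular, a Borel subset of $X\times X'$ with at most one point over each $x\in X$ is the graph of a Borel map with Borel domain.*
2. *If $A\subset C\subset X$ with $A$ analytic and $C$ coanalytic, then $A\subset B\subset C$ for some Borel set $B$.*
3. *Let $D\subset X$ be Borel and let $C\subset X\times\Omega$ be coanalytic, with $\mathbb P(C_x)=1$ for all $x\in D$. Then $C$ has a Borel subset with the same property.*

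Parts 1 and 2 are Theorems 15.1 and 14.7 of [Kec95]. Part 3 is the first reflection theorem (35.10), applied to the complement of $C$. The property of having null sections over $D$ is $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$ by Theorem 29.26 there.

Analytic sets are universally measurable. Hence the suprema of Borel functions over time that appear below are measurable for all completed measures, and Fubini's theorem applies to them.

## 3 Main results

### 3.1 Perfection without continuity

**Assumption 3.1.** The set $\mathcal M\subset\mathcal P(\mathbb R^d)$ is Borel, and $b,\sigma$ are Borel on $E:=\mathbb R^d\times\mathcal M$. Moreover:

1. There is a Borel map $(t,\mu)\mapsto S_t\mu\in\mathcal M$, with $S_0=\mathrm{Id}$ and $S_{t+s}=S_tS_s$, whose orbits solve (1.1b).
2. For every $(y,\mu)\in E$, equation (1.1a) with $\mu_t=S_t\mu$ has a global weak solution, and pathwise uniqueness holds.

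Encode $\mu$ by a real number through a Borel injection, and add this number to (1.1a) as a constant coordinate. Lemma 2.2 then gives a Borel map $\Phi:E\times\Omega\to C([0,\infty);\mathbb R^d)$ such that $Y^e=\Phi(e,\cdot)$ is the solution from $e=(y,\mu)$.

Write $X^e_t=(Y^e_t,S_t\mu)$. For a bounded stopping time $\rho$, the process $Y^e_{\rho+\cdot}$ solves the equation with initial datum $X^e_\rho$ and noise $\theta_\rho W$. Therefore

$$Y^e_{\rho+\cdot}=\Phi(X^e_\rho,\theta_\rho W)\qquad\text{almost surely.}\tag{3.1}$$

We consider RDS on $E$ or on $\hat E=(\mathbb R^d\cup\{\infty\})\times\mathcal M$, always of the form

$$\varphi(t,\omega,(y,\mu))=(\phi_t(\omega,y,\mu),S_t\mu).$$

Such an RDS *solves (1.1) from $e$* if, almost surely, $\phi_t(\cdot,e)=Y^e_t$ for all $t\ge0$.

**Definition 3.2.** Put $\chi(y)=y/(1+|y|)$ and $Z^e_t=\chi(Y^e_t)$. A set $D\subset E$ is *tame* if, for every $N\in\mathbb N$, the family $\{Z^e:e\in D\}$ is a countable union of totally bounded subsets of $L^2([0,N]\times\Omega;\mathbb R^d)$.

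**Theorem 3.3.** *Let Assumption 3.1 hold. For every tame $D\subset E$, there is an RDS on $\hat E$ that solves (1.1) from every $e\in D$. Each trajectory of $\phi$ is either continuous in $\mathbb R^d$ or equal to $\infty$ for all $t>0$. Moreover, every Borel probability measure on $E$ is carried by a tame set.*

### 3.2 Generation of random dynamical systems

**Assumption 3.4.** We have $\mathcal M=\{\Lambda<\infty\}$, where $\Lambda:\mathcal P(\mathbb R^d)\to[0,\infty]$ has compact sublevel sets $K_R=\{\Lambda\le R\}$. Moreover:

1. The coefficients $b,\sigma$ are continuous on $\mathbb R^d\times K_R$ for every $R$.
2. For each $\mu\in\mathcal M$, equation (1.1b) has exactly one global solution $(S_t\mu)_{t\ge0}$ along which $\Lambda$ is locally bounded.
3. Assumption 3.1(2) holds.

The basic example is $\Lambda=M_p$. Condition 1 then holds if $b,\sigma$ are continuous on $\mathbb R^d\times(\mathcal P_\kappa,d_\kappa)$ for some $1\le\kappa<p$.

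**Theorem 3.5.** *Under Assumption 3.4, Assumption 3.1 holds and $E$ is tame. Furthermore:*

1. *There is an RDS on $\hat E$ that solves (1.1) from every $e\in E$.*
2. *There is an RDS on $E$ with $\phi_t(\cdot,e)=Y^e_t$ almost surely, for every $t\ge0$ and $e\in E$. If $d\ge3$, it solves (1.1) from every $e\in E$.*

The proof also applies when the coefficients do not depend on $\mu$ and $\mathcal M$ is replaced by a single point. Thus every Itô SDE with continuous coefficients and pathwise unique global solutions generates an RDS in this sense.

For Lipschitz coefficients, compactness is not needed and the conclusion is stronger.

**Theorem 3.6.** *Let $b,\sigma$ be Borel on $E$ and let Assumption 3.1(1) hold. Suppose that, for each $\mu$, the values at $0$ and the Lipschitz constants of $b(\cdot,S_t\mu)$ and $\sigma(\cdot,S_t\mu)$ are locally bounded in $t$. Then there is an RDS on $E$ that solves (1.1) from every $e\in E$ and has the following properties.*

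1. *Every map $\phi_t(\omega,\cdot,\mu)$ is a homeomorphism of $\mathbb R^d$.*
2. *For every $(\omega,\mu)$, the map $(t,y)\mapsto\phi_t(\omega,y,\mu)$ is continuous except possibly at one time. For each $\mu$, there is almost surely no such time.*
3. *If every $S_t$ is injective, the RDS can be chosen so that there is no such time for any $(\omega,\mu)$.*

**Corollary 3.7.** *Theorem 3.6 applies with $\mathcal M=\mathcal P_p$ in each of the following cases:*

- *$p\ge2$, and $b,\sigma$ are Lipschitz on $\mathbb R^d\times(\mathcal P_p,d_p)$;*
- *$b,\sigma$ are Borel and satisfy [GGH25, Assumption 3.1] with exponent $\kappa\le p$.*

In the first case, the laws of the solutions of the McKean–Vlasov equation form a continuous semiflow, by the classical theory. In the second, such a semiflow is given by [GGH25, Theorem 3.4], and the Lipschitz bounds are part of the assumption. Assumptions 3.7 and 3.9 of that paper are not used.

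### 3.3 Failure of continuity

**Theorem 3.8.**

1. *Let $d=1$, $m=2$ and $p>2$. There are bounded coefficients, independent of $y$ and with $\sigma\sigma^*=1$, that satisfy the hypotheses of Theorems 3.5 and 3.6 on $\mathcal P_p$ and have the following property. No RDS on $E$ with $\phi_t(\cdot,e)=Y^e_t$ almost surely, for all $t$ and $e$, has all its trajectories continuous for almost every $\omega$.*
2. *Let $d=5$, $m=4$, $p\ge1$ and $b=0$. There are a bounded Lipschitz function $\sigma$ on $\mathbb R^5\times(\mathcal P_p,d_p)$ and measures $\mu^i\to\delta_0$ in $d_p$ such that, with positive probability, $Y_1^{(0,\mu^i)}$ does not converge to $Y_1^{(0,\delta_0)}$.*

**Remark 3.9.** We do not know whether Theorem 3.3 holds with $D=E$ for arbitrary Borel coefficients. Tameness is used only to choose one subsequence for all initial data. In general there is no Borel way to extract limits in probability [Bla80].

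## 4 Proofs of the main results

### 4.1 Proof of Theorem 3.3

**The estimator.** Fix $n\ge1$. Let $u$ be uniform on $[0,1)$, and put $t_j=(j-u)/n$ for $j\in\mathbb Z$. Attach to each $t_j$ an independent mark $\xi_j\sim N(0,n^{-2}I_m)$, and let $g$ be its density. Denote the marked grid by $\Pi$ and its law by $\mathbb Q_n$. This law is invariant under the time translations $\Pi\mapsto\Pi-r$, the points being re-indexed so that $t_0\le0<t_1$.

Given $T>0$, let $J$ be the first index with $t_J\ge T$. For $1\le j\le J$, let $\Delta_j\omega$ be the increment of $\omega$ over $[t_{j-1},t_j]\cap[0,T]$. Define the observation and the likelihood by

$$O=(\Delta_j\omega+\xi_j)_{j\le J},\qquad L_o(\omega')=\prod_{j\le J}g(o_j-\Delta_j\omega'),\quad o\in\mathbb R^{mJ}.$$

Set

$$\alpha_n(T,e,\omega,\Pi)=\frac{\int Z^e_T(\omega')L_O(\omega')\,\mathbb P(d\omega')}{\int L_O(\omega')\,\mathbb P(d\omega')},\qquad A_n(T,e,\omega)=\int\alpha_n(T,e,\omega,\Pi)\,\mathbb Q_n(d\Pi).$$

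These are Borel functions, defined for all values of their arguments.

For a fixed grid, the pair $(\omega,O)$ has law $L_o(\omega)\,\mathbb P(d\omega)\,do$. Hence $\alpha_n$ is the conditional expectation of $Z^e_T$ given the grid and $O$. Denote its mean square error by

$$\beta_n(T,e)=\iint|\alpha_n(T,e,\omega,\Pi)-Z^e_T(\omega)|^2\,d\mathbb P\,d\mathbb Q_n.$$

**Lemma 4.1.** *For all $n$, $T$ and $e$,*

$$\mathbb E\sup_{0\le r<T}\big|A_n(T-r,X^e_r,\theta_rW)-Z^e_T\big|^2\le9\,\beta_n(T,e).$$

*Proof.* Fix the grid, and write $Z=Z^e_T$ and $X=X^e$. Let $\omega\oplus_r\omega'$ be the path equal to $\omega$ up to time $r$ and to $\omega(r)+\omega'(\cdot-r)$ afterwards. For $o\in\mathbb R^{mJ}$ and $r<T$, put

$$h_r(o)=\frac{\int Z^{X_r(\omega)}_{T-r}(\omega')\,L_o(\omega\oplus_r\omega')\,\mathbb P(d\omega')}{\int L_o(\omega\oplus_r\omega')\,\mathbb P(d\omega')}.$$

This is a Borel function of $(r,Y^e_r,W_{\cdot\wedge r})$, so it is an optional process. For every bounded stopping time $\rho$, the strong Markov property of $W$ and (3.1) give

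$$h_\rho(o)=\frac{\mathbb E[ZL_o\mid\mathcal F_\rho]}{\mathbb E[L_o\mid\mathcal F_\rho]}\qquad\text{almost surely on }\{\rho<T\}.$$

Two optional processes that agree at all bounded stopping times are indistinguishable, by the section theorem [DM78, IV.86]. So on $[0,T)$ the process $h(o)$ is indistinguishable from the continuous martingale closed by $Z$ under the measure $L_o\mathbb P/\mathbb E L_o$. Doob's inequality yields

$$\mathbb E\Big[L_o\sup_{r<T}|h_r(o)-h_0(o)|^2\Big]\le4\,\mathbb E\big[L_o|Z-h_0(o)|^2\big].$$

Integrate over $o$ and use the triangle inequality. With norms in $L^2$ of the noise and the marks, this gives

$$\Big\|\sup_{r<T}|h_r(O)-Z|\Big\|_2\le3\,\|h_0(O)-Z\|_2.\tag{4.1}$$

We now compute $h_r(O)$. If $t_j\le r$, then $O_j-\Delta_j(\omega\oplus_r\omega')=\xi_j$. The corresponding factor does not depend on $\omega'$ and cancels from the ratio. If $t_j>r$, then $O_j-\Delta_j(\omega\oplus_r\omega')$ equals $\xi_j$ plus the increment of $\theta_r\omega-\omega'$ over $[t_{j-1}-r,t_j-r]\cap[0,T-r]$. Consequently, for every $r<T$,

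$$h_r(O)=\alpha_n(T-r,X_r,\theta_r\omega,\Pi-r).$$

By translation invariance, the $\mathbb Q_n$-average of the right-hand side is $A_n(T-r,X_r,\theta_r\omega)$, for every $r$ and $\omega$. Square (4.1), average over the grid, and apply Jensen's inequality. ∎

**Lemma 4.2.** *We have $\int_0^N\beta_n(T,e)\,dT\to0$ as $n\to\infty$. The convergence is uniform on any set of $e$ for which $\{Z^e\}$ is totally bounded in $L^2([0,N]\times\Omega)$.*

*Proof.* The number $\beta_n(T,e)^{1/2}\le1$ is the $L^2$-distance from $Z^e_T$ to the space of functions of the grid and $O$.

For $s\le T$, the sum of the $O_j$ with $t_j\le s$ approximates $W_s$ with mean square error at most $m(n^{-1}+(nT+1)n^{-2})$. Bounded Lipschitz functions of finitely many $W_s$, $s\le T$, are dense in $L^2(\mathcal F_T)$. Hence $\beta_n(T,e)\to0$, and the integral tends to zero by dominated convergence.

Finally, $(\int_0^N\beta_n\,dT)^{1/2}$ is a $1$-Lipschitz function of $Z^e$. This gives the uniformity. ∎

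*Proof of Theorem 3.3.*

**Step 1: one subsequence.** For each $N$, write $D=\bigcup_jD_{N,j}$ as in Definition 3.2. By Lemma 4.2, we can choose $n_k$ such that $\int_0^N\beta_{n_k}(T,e)\,dT\le2^{-k}$ whenever $e\in D_{N,j}$ and $N,j\le k$. Then $D$ is contained in the Borel set

$$D'=\Big\{e:\ \sum_k\int_0^N\beta_{n_k}(T,e)\,dT<\infty\ \text{ for all }N\Big\}.$$

Let $e\in D'$. By Lemma 4.1, almost surely the following holds for almost every $T$: the sequence $A_{n_k}(T-r,X^e_r,\theta_r\omega)$ converges to $Z^e_T$, uniformly in $r<T$. In particular, almost surely,

$$\text{for every }r\ge0,\qquad A_{n_k}(t,X^e_r,\theta_r\omega)\to\chi(Y^e_{r+t})\quad\text{for almost every }t>0.\tag{4.2}$$

**Step 2: the trajectories.** Consider the triples $(e,\omega,\eta)$, with $e=(y,\mu)$ and $\eta\in C([0,\infty);\mathbb R^d)$, such that $\eta_0=y$ and $A_{n_k}(t,e,\omega)\to\chi(\eta_t)$ for almost every $t$. They form a Borel set, and $\eta$ is determined by $(e,\omega)$. By Lemma 2.3(1), this set is the graph of a Borel map $F$ on a Borel set $G_0\subset E\times\Omega$.

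For $z=((y,\mu),\omega)\in G_0$, put $\Theta_rz=((F_r(z),S_r\mu),\theta_r\omega)$. Define

$$G_1=\{z\in G_0:\ \Theta_rz\in G_0\text{ and }F(\Theta_rz)=F_{r+\cdot}(z)\text{ for all }r\ge0\}.$$

This set is coanalytic. On it we have $\Theta_s\Theta_r=\Theta_{s+r}$, and it follows that $\Theta_rG_1\subset G_1$. By (4.2), for each $e\in D'$ we have almost surely $(e,\omega)\in G_1$ and $F(e,\omega)=Y^e(\omega)$.

**Step 3: a Borel invariant set.** By Lemma 2.3(3), there is a Borel set $B_0\subset G_1$ whose sections over $D'$ have probability one.

Given a Borel set $B_i\subset G_1$, the set $\bigcup_{r\ge0}\Theta_rB_i$ is an analytic subset of $G_1$. By Lemma 2.3(2), it is contained in a Borel set $B_{i+1}\subset G_1$. The union $G=\bigcup_iB_i$ is Borel, satisfies $\Theta_rG\subset G$, and has sections of probability one over $D'$.

**Step 4: the cocycle.** Let $\phi_0$ be the identity. For $t>0$, set $\phi_t(\omega,e)=F_t(e,\omega)$ if $(e,\omega)\in G$. Set $\phi_t(\omega,e)=\infty$ otherwise, in particular when $y=\infty$.

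On $G$, identity (1.2) follows from $\Theta_sG\subset G\subset G_1$. Off $G$, it is trivial for $s=0$, and for $s>0$ both sides have first component $\infty$. Thus $\varphi$ is an RDS with the stated properties.

For the last assertion, note that $e\mapsto Z^e$ is a Borel map into the Polish space $\prod_NL^2([0,N]\times\Omega)$. The image of a probability measure is carried by a $\sigma$-compact set, and the preimage of that set is tame. ∎

### 4.2 Proof of Theorem 3.5

**Compactness.** Put $K_{R,N}=\{\mu:S_t\mu\in K_R\text{ for all }t\le N\}$. For fixed $N$, these sets cover $\mathcal M$.

For $f\in C^\infty_c$, the coefficients are bounded on $\operatorname{supp}f\times K_R$. So the functions $t\mapsto\int f\,dS_t\mu$, $\mu\in K_{R,N}$, are uniformly Lipschitz on $[0,N]$. Such test functions separate the points of the compact set $K_R$. By the Arzelà–Ascoli theorem, the curves $(S_t\mu)_{t\le N}$ are relatively compact in $C([0,N];K_R)$.

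By continuity of the coefficients, every limit curve solves (1.1b) on $[0,N]$. Continue it by the solution from its endpoint. Uniqueness then identifies it with the orbit of its initial value.

Hence $K_{R,N}$ is compact, and $\mu\mapsto(S_t\mu)_{t\le N}$ is continuous on it. In particular, $S$ is Borel. It is a semiflow by uniqueness, so Assumption 3.1 holds.

**Stability.** Let $e_n\to e$ in $\{|y|\le R\}\times K_{R,N}$. The corresponding coefficients of (1.1a) converge locally uniformly on $[0,N]\times\mathbb R^d$. For $\varepsilon>0$ and $L>R$, let

$$\rho_n=N\wedge\inf\{t:\ |Y^{e_n}_t-Y^e_t|\ge\varepsilon\ \text{ or }\ |Y^e_t|\ge L\}.$$

The coefficients are uniformly bounded up to $\rho_n$, so the tuples $(Y^{e_n}_{\cdot\wedge\rho_n},Y^e_{\cdot\wedge\rho_n},W,\rho_n)$ are tight. Let $(U,V,B,\rho)$ be a limit in law. Then $B$ is a Brownian motion in the usual augmentation of the filtration generated by $(U,V,B,\cdot\wedge\rho)$, and $\rho$ is a stopping time.

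Stochastic integrals of convergent integrands against Brownian motion converge jointly in law [KP91, Theorem 2.2]. Therefore $U$ and $V$ both solve (1.1a) with datum $e$ on $[0,\rho]$, and they are constant afterwards. Continuing them after $\rho$ by means of $\Phi$ gives two global solutions, so $U=V$ by pathwise uniqueness. It follows that

$$\limsup_n\mathbb P\Big(\sup_{t\le N}|Y^{e_n}_t-Y^e_t|\ge\varepsilon\Big)\le\mathbb P\Big(\sup_{t\le N}|Y^e_t|\ge L\Big).$$

The right-hand side tends to zero as $L\to\infty$. Thus $e\mapsto Z^e\in L^2([0,N]\times\Omega)$ is continuous on each compact set $\{|y|\le R\}\times K_{R,N}$. This shows that $E$ is tame, and part 1 follows from Theorem 3.3.

**Removing the point $\infty$.** Put $U(\omega)=(\omega^1(i)-\omega^1(i-1))_{i=1}^d$, and fix a nonzero vector $v\in\mathbb R^d$. Define a bijection $H(\omega):\mathbb R^d\cup\{\infty\}\to\mathbb R^d$ as follows. It sends $\infty$ to $U(\omega)$, sends $U(\omega)+jv$ to $U(\omega)+(j+1)v$ for $j=0,1,\dots$, and fixes all other points. With $\phi$ from part 1,

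$$\tilde\phi_t(\omega,y,\mu)=H(\theta_t\omega)\,\phi_t\big(\omega,H(\omega)^{-1}y,\mu\big)$$

defines an RDS on $E$.

For fixed $t$, the vector $U(\theta_t\omega)$ is standard Gaussian and independent of $Y^e_t$. So $R_t=Y^e_t-U(\theta_t\omega)$ has a density bounded by $1$, and almost surely $R_0$ and $R_t$ avoid the points $jv$. Hence $\tilde\phi_t(\cdot,e)=Y^e_t$ almost surely.

Now let $d\ge3$. The coefficients are locally bounded, so $R$ is almost surely locally $2/5$-Hölder. Suppose its Hölder constant on $[0,N]$ is at most $L$ and it visits $jv$ there. Then it is within $Ln^{-2/5}$ of $jv$ at one of the times $i/n\le N$. This has probability at most $C(nN+1)(Ln^{-2/5})^d$, which tends to zero as $n\to\infty$. So almost surely $R$ never visits any $jv$, which completes part 2. ∎

### 4.3 Proof of Theorem 3.6

Let $\mathcal H$ be the Polish group of homeomorphisms of $\mathbb R^d$, with the compact-open topology. Let $\mathcal C$ be the space of continuous paths in $\mathcal H$ starting at the identity. By [Kun90, Theorem 4.5.1], for each $\mu$ the solutions $(Y^{(y,\mu)})_y$ have a version with values in $\mathcal C$.

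An element of $\mathcal C$ is determined by its trajectories from rational points. Write $z=(\omega,\mu)$. Let $\psi(z)\in\mathcal C$ be the element whose rational trajectories are $\Phi((y,\mu),\omega)$, if there is one, and the constant path otherwise. The map $\psi$ is Borel by Lemma 2.3(1).

In this proof, put $\Theta_sz=(\theta_s\omega,S_s\mu)$. Fix $\mu$ and $s$. Use (3.1), the independence of $Y_s$ from $\theta_sW$, and continuity in $y$. They give, almost surely,

$$\psi_{s+t}(z)=\psi_t(\Theta_sz)\circ\psi_s(z)\qquad\text{for all }t\ge0.\tag{4.3}$$

**The good set.** Let $G$ be the set of $z$ for which some $\eta\in\mathcal C$ satisfies

$$\eta_{s+t}\circ\eta_s^{-1}=\psi_t(\Theta_sz)\quad\text{for all }t\ge0,\qquad\text{for almost every }s\ge0.$$

Letting $s\downarrow0$ shows that $\eta=\eta(z)$ is unique. By Lemma 2.3(1), the set $G$ and the map $\eta$ are Borel. By (4.3) and Fubini's theorem, for each $\mu$ we have almost surely $z\in G$ and $\eta(z)=\psi(z)$.

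If $z\in G$ and $r\ge0$, then the path $\eta_{r+\cdot}(z)\circ\eta_r(z)^{-1}$ satisfies the defining condition at $\Theta_rz$. Therefore

$$\Theta_rG\subset G,\qquad\eta_{r+t}(z)=\eta_t(\Theta_rz)\circ\eta_r(z)\quad\text{for all }z\in G\text{ and }r,t\ge0.\tag{4.4}$$

**Extension to all $z$.** Let $\tau=\inf\{s\ge0:\Theta_sz\in G\}\in[0,\infty]$. This is a Borel function of $z$, since the infimum may be taken over rationals. Put $\phi_t(z)=\mathrm{Id}$ for $t\le\tau$.

When $\tau<\infty$, let $\tau'=\tau$ if $\Theta_\tau z\in G$, and $\tau'=\tau+1$ otherwise. For $t>\tau$, define

$$\phi_t(z)=\eta_{t-s}(\Theta_sz)\circ\eta_{\tau'-s}(\Theta_sz)^{-1},$$

where $s\le t\wedge\tau'$ is any time with $\Theta_sz\in G$. By (4.4), the result does not depend on $s$. Taking $s=t\wedge\tau'$ shows that $\phi$ is Borel. On $G$ we have $\phi=\eta$.

We check the cocycle identity $\phi_{r+t}(z)=\phi_t(\Theta_rz)\circ\phi_r(z)$. If $r\le\tau$, then $\phi_r(z)=\mathrm{Id}$, and replacing $z$ by $\Theta_rz$ decreases both $\tau$ and $\tau'$ by $r$. So $\phi_t(\Theta_rz)=\phi_{r+t}(z)$. If $r>\tau$, then $\Theta_rz\in G$ and the identity follows from (4.4).

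The only possible discontinuity is at $t=\tau$, and there is none if $z\in G$. This proves parts 1 and 2.

**Injective semiflows.** If every $S_t$ is injective, then $I(\mu)=\{s\ge0:\mu\in S_s\mathcal M\}$ is an interval containing $0$. By Lemma 2.3(1), the map $(s,\mu)\mapsto S_s^{-1}\mu$ is Borel on a Borel domain. Define

$$G^*=\{(\omega,\mu):\ (\theta_{-s}\omega,S_s^{-1}\mu)\in G\text{ for all }s\in I(\mu)\}.$$

By (4.4), it suffices to test the rational $s\in I(\mu)$, together with $\sup I(\mu)$ if this belongs to $I(\mu)$. Hence $G^*$ is Borel, and its section at each $\mu$ has probability one.

Injectivity and (4.4) show that $z\in G^*$ if and only if $\Theta_tz\in G^*$. Taking $\phi=\eta$ on $G^*$ and $\phi=\mathrm{Id}$ elsewhere proves part 3. ∎

### 4.4 Proof of Theorem 3.8

**Part 1.** The variance of $\mu_t$ will serve as a clock. The mean will forget its finest digits as time passes, and these digits will determine the direction of the noise.

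For $k\ge1$, put $s_k=2^{-k}$, $I_k=[s_{k+1},\frac34s_k]$ and $J_k=[\frac34s_k,s_k]$. Divide $I_k$ into $N$ equal intervals, carrying tent functions $h_1,\dots,h_N$ of height one. Let $\mathcal A_k$ consist of the $2^N$ functions $f=2^{-k}\sum_j\pm h_j$, and set

$$\Xi_k(f)=\int_{I_k}\sqrt{1-f^2}\,dW^1+\int_{I_k}f\,dW^2.$$

The first integral does not depend on the signs, and $\mathcal A_k=-\mathcal A_k$. So

$$\max_{f\in\mathcal A_k}|\Xi_k(f)|\ge2^{-k}\sum_j\Big|\int h_j\,dW^2\Big|.$$

By the law of large numbers, the right-hand side is of order $\sqrt N$. Choose $N=N_k$ so that it is at least $1$ with probability at least $1-2^{-k}$. By the Borel–Cantelli lemma, almost surely

$$\max_{f\in\mathcal A_k}|\Xi_k(f)|\ge1\qquad\text{for all large }k.\tag{4.5}$$

Next let $P_0=\{0\}$ and $g_0=1$. Recursively, put $\ell_k=8^{-k}g_{k-1}$, and choose a set $C_k\subset[0,\ell_k]$ with a bijection $c\mapsto f_c$ onto $\mathcal A_k$. Put $P_k=P_{k-1}+C_k$, and let $g_k$ be the smallest gap in $P_k$. Each point of $P_k$ has a unique decomposition $x'+c$ with $x'\in P_{k-1}$ and $c\in C_k$.

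Let $q_k$ be the continuous function that equals $\sqrt u$ on $[0,\ell_k]$, is affine on $[\ell_k,g_{k-1}]$, and vanishes outside $(0,g_{k-1})$. Let $\lambda_k$ be the tent function on $J_k$ with integral $2\sqrt{\ell_k}$. For $v\ge0$ and $x\in\mathbb R$, define

$$\mathsf b(v,x)=-\sum_k\lambda_k(v)\sum_{x'\in P_{k-1}}q_k(x-x').$$

For $v\in J_k$ we have $|\mathsf b|\le2^{k+4}\ell_k$, so $\mathsf b$ is bounded and continuous. Its one-sided Lipschitz constant in $x$ has integral at most $2\ell_k/(g_{k-1}-\ell_k)$ over $J_k$, and these bounds are summable. Hence $\dot x=\mathsf b(v_0+t,x)$ has a unique forward solution for all $v_0\ge0$ and all initial points.

During $J_k$, this equation carries each point $x'+c\in P_k$ to $x'$. During $I_k$ it does not move. So for any choice of $c_k\in C_k$, the solution with $v_0=0$ started at $\sum_kc_k$ equals $c_1+\dots+c_k$ throughout $I_k$.

Put $\mathsf f(v,x'+c)=f_c(v)$ for $v\in I_k$ and $x'+c\in P_k$. Interpolate linearly in $x$, extend by constants beyond the extreme points of $P_k$, and set $\mathsf f=0$ for all other $v$. This function is continuous. Finally, let

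$$b(\mu)=\mathsf b(v,x),\qquad\sigma(\mu)=\big(\sqrt{1-\mathsf f(v,x)^2},\ \mathsf f(v,x)\big),$$

where $x$ and $v$ are the mean and variance of $\mu$. These coefficients are continuous on each set $\{M_p\le R\}$.

Along any solution of (1.1b), the coefficients are functions of time alone. The Fourier transform then gives $\mu_t=\mu*N(x(t)-x(0),t)$, where $x(\cdot)$ solves the ODE above. So the hypotheses of both theorems hold.

Suppose an RDS as in the statement had only continuous trajectories, for almost every $\omega$. Let $x=x'+c\in P_k$ and $\nu=N(x,s_{k+1})$. Almost surely,

$$\phi_{|I_k|}(\theta_{s_{k+1}}\omega,y,\nu)=y+\Xi_k(f_c)\tag{4.6}$$

for all rational $y$. Continuous trajectories on the line cannot cross without meeting, and by (1.2) they coincide after meeting. So the left-hand side is monotone in $y$, and (4.6) holds for all real $y$.

Only countably many pairs $(k,x)$ occur. Hence we can fix one $\omega$ that satisfies all these identities and (4.5), and whose trajectories are continuous. Choose $c_k\in C_k$ maximising $|\Xi_k(f_{c_k})(\omega)|$, and put $\mu=\delta_{\sum_kc_k}$. Then $S_{s_{k+1}}\mu=N(c_1+\dots+c_k,s_{k+1})$.

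By (1.2) and (4.6), the trajectory $\phi_\cdot(\omega,0,\mu)$ changes by at least $1$ across $I_k$, for all large $k$. This contradicts its continuity at $t=0$.

**Part 2.** Let $B=(W^1,W^2,W^3)$. For $\varepsilon=1/n$, tile $[-1,1]^3$ by cubes $Q$ of side $\varepsilon$, and put $\psi_Q=\varepsilon^{-1}\operatorname{dist}(\cdot,Q^c)$. The functions $f=\varepsilon\sum_Q\pm\psi_Q$ are $1$-Lipschitz and bounded by $\varepsilon$. Define

$$V_\varepsilon=\max_f\int_0^1f(B_t)\,dW^4_t=\varepsilon\sum_Q\Big|\int_0^1\psi_Q(B_t)\,dW^4_t\Big|,\qquad T_Q=\int_0^1\psi_Q(B_t)^2\,dt.$$

Given $B$, the integrals in the sum are independent centred Gaussians with variances $T_Q$, and $\sum_QT_Q\le1$. So $V_\varepsilon$ has conditional mean $\sqrt{2/\pi}\,\varepsilon\sum_Q\sqrt{T_Q}$ and conditional variance at most $\varepsilon^2$.

The density of $B_t$ is bounded below on $[-1,1]^3$ for $t\in[\frac12,1]$. Hence $\mathbb E\sum_QT_Q\ge c>0$. The expected total time that three-dimensional Brownian motion spends in $Q$ is at most $C\varepsilon^2$, from any starting point. By the Markov property, $\mathbb ET_Q^2\le2C\varepsilon^2\,\mathbb ET_Q$.

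It follows that, with probability bounded below uniformly in $\varepsilon$, both $\sum_QT_Q\ge c/2$ and $\sum_QT_Q^2\le C'\varepsilon^2$. Hölder's inequality gives

$$\sum_Q\sqrt{T_Q}\ge\Big(\sum_QT_Q\Big)^{3/2}\Big(\sum_QT_Q^2\Big)^{-1/2}.$$

Consequently $\mathbb P(V_\varepsilon\ge c')\ge c'$ for some $c'>0$ and all small $\varepsilon$.

List the functions $f$ for $n=1,2,\dots$ successively as $f_1,f_2,\dots$, with corresponding meshes $\varepsilon_i\downarrow0$. We have shown that $\int_0^1f_i(B)\,dW^4$ fails to converge to zero with positive probability.

On $\mathbb R$, define

$$\nu_i=(1-w_i)\delta_0+w_i\delta_{2^i},\qquad w_i=(2^{-i}\varepsilon_i)^p.$$

Then $d_p(\nu_i,\delta_0)=\varepsilon_i$. For $j>i$ we have $w_j\le w_i/2$. Any coupling of $\nu_i$ and $\nu_j$ therefore moves mass at least $w_i/2$ from $2^i$ to $0$, so $d_p(\nu_i,\nu_j)\ge\varepsilon_i/2$. The open balls of radius $\varepsilon_i/4$ around the $\nu_i$ are thus disjoint and do not contain $\delta_0$. Hence

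$$\mathsf f(z,\nu)=\sum_if_i(z)\big(1-4d_p(\nu,\nu_i)/\varepsilon_i\big)_+$$

is bounded and Lipschitz, with $\mathsf f(\cdot,\nu_i)=f_i$ and $\mathsf f(\cdot,\delta_0)=0$.

Write points of $\mathbb R^5$ as $(u,z,x)\in\mathbb R\times\mathbb R^3\times\mathbb R$. Let $\sigma$ be the diffusion matrix of the system

$$du=0,\qquad dz=dB,\qquad dx=\mathsf f(z,\nu)\,dW^4,$$

where $\nu$ is the first marginal of $\mu_t$. This marginal is constant along solutions of (1.1b). So (1.1b) reduces to a linear equation with bounded Lipschitz coefficients and is well posed.

For $\mu^i=\nu_i\otimes\delta_0$, the last coordinate of $Y_1^{(0,\mu^i)}$ is $\int_0^1f_i(B)\,dW^4$. For $\mu=\delta_0$ it is zero. This proves the claim. ∎

## 5 Applications

### 5.1 The Landau equation

**Proposition 5.1.** *The coefficients (1.3) satisfy Assumption 3.4 in each of the following cases:*

1. *$\gamma\in[0,1]$ and $\Lambda=M_p$, with $p>2+\gamma$;*
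2. *$\gamma\in[-3,0)$ and $\Lambda(\mu)=\inf\{R\ge1:\mu(dv)\le Re^{-|v|^2/R}\,dv\}$.*

*In both cases, there is an RDS on $\mathbb R^3\times\mathcal M$ that solves (1.1) from every initial datum.*

*Proof.* Both functionals have compact sublevel sets. The kernels $a$ and $b_0$ are locally integrable and continuous away from the origin, and in case 1 they are continuous everywhere. On $K_R$, their growth is controlled by the moment bound in case 1. In case 2, their growth and singularities are controlled by the Maxwellian bound. This gives Assumption 3.4(1).

For Assumption 3.4(2), a cutoff argument shows that solutions with locally bounded $\Lambda$ satisfy the weak formulation for $C_b^2$ test functions and conserve energy. We may therefore use the following known results.

- In case 1, there is a global weak solution with bounded $p$-th moment [FG17, Section 2]. It is unique, by [FG17, Theorem 2] for $\gamma=0$ and by [FH21, Theorem 8] for $\gamma>0$.
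- In case 2, there is a global solution that is bounded by a Maxwellian on each bounded time interval [GS25, Theorem 1.2 and Section 2]. Bounded weak solutions of finite energy are unique, by [FG09] for $\gamma>-3$ and by [Fou10] for $\gamma=-3$.

It remains to treat (1.1a). All bounds below are uniform over $\mu\in K_R$.

In case 1, the drift is locally Lipschitz. The matrix $a*\mu$ is nonnegative with locally bounded second derivatives, so its square root is locally Lipschitz [SV79, Theorem 5.2.3]. Explosion is excluded by

$$2y\cdot b(y,\mu)+|\sigma(y,\mu)|^2=2\int|y-z|^\gamma(|z|^2-|y|^2)\,\mu(dz)\le2^{1+\gamma}M_{2+\gamma}(\mu).$$

In case 2, the coefficients are continuous with at most linear growth, so global weak solutions exist. Since $|\nabla a(z)|\le C|z|^{1+\gamma}$ is locally integrable, $a*\mu$ is locally Lipschitz. It is positive definite because $\mu$ has a density, and uniformly so on compact subsets of $\mathbb R^3\times K_R$. Hence $\sigma$ is locally Lipschitz.

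For the drift, use $|b_0(z)|\le2|z|^{1+\gamma}$ and $|\nabla b_0(z)|\le C|z|^\gamma$, and split the convolution at distance $2|x-y|$ from $x$. This gives

$$|b(x,\mu)-b(y,\mu)|\le C|x-y|\log(1/|x-y|)\qquad\text{for }|x-y|\le\tfrac12.$$

Pathwise uniqueness follows from Itô's formula for the squared distance between two stopped solutions, together with Osgood's lemma.

The last assertion is Theorem 3.5(2) with $d=3$. ∎

### 5.2 A square-root diffusion

**Proposition 5.2.** *Let $d=m=1$, $b(y,\mu)=\int z\,\mu(dz)-y$ and $\sigma(y,\mu)=\sqrt{|y|}$. Then Assumption 3.4 holds with $\Lambda=M_p$ for every $p>1$.*

*Proof.* The coefficients are continuous on $\mathbb R\times K_R$. The Yamada–Watanabe theorem and linear growth give Assumption 3.4(3).

The mean is constant along solutions of (1.1b), so that equation becomes linear. By the superposition principle [Tre16, Theorem 2.5], every solution is the law of a weak solution of the corresponding SDE, and is therefore unique. Conversely, the law of that SDE has constant mean and locally bounded $p$-th moment, and it solves (1.1b). ∎
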